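\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\fp}{\operatorname{f.p.}\!}

\begin{document}

\title[Seventeen limit cycles in piecewise quadratic systems]{Seventeen crossing limit cycles in piecewise planar quadratic differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 34C07, 34A36; Secondary: 37G15.}
\keywords{Crossing limit cycle, Hilbert number, piecewise quadratic system, isochronous center.}

\begin{abstract}
We perturb the isochronous system $S_1$ of Loud inside the class of piecewise quadratic systems with two zones, taking as discontinuity line the straight line through its two centers. We prove that $17$ hyperbolic crossing limit cycles can bifurcate, nine from one center and eight from the other, and that $14$ can bifurcate from a single center. The best previous lower bound for both numbers was $12$, due to Braun, da Cruz, and Torregrosa, who also refuted earlier claims of $13$ and $16$. The additional cycles are obtained by moving the singular points off the line, at distances in a prescribed ratio, which creates polar terms in the expansion of the difference function. The proofs do not use computer algebra.
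\end{abstract}

\maketitle

\section{Introduction}

The second part of Hilbert's $16$th problem asks for the largest number $H(n)$ of limit cycles of a planar polynomial vector field of degree $n$. Its value is unknown for every $n\geq2$. For quadratic systems, the best lower bound is still $H(2)\geq4$, see Shi \cite{Shi}.

The same question can be asked for \emph{piecewise polynomial systems of degree $n$} with two zones separated by a straight line $\Sigma$. After an affine change of variables, these are
\begin{equation}\label{eq:Z}
Z(x,y)=\begin{cases} Z^+(x,y), & y>0,\\ Z^-(x,y), & y<0,\end{cases}
\end{equation}
where $Z^\pm$ are polynomial vector fields of degree at most $n$, and orbits on $\Sigma=\{y=0\}$ follow the convention of Filippov \cite{Fil}. A \emph{crossing limit cycle} is an isolated periodic orbit that meets $\Sigma$, and does so only at points where $Z^+$ and $Z^-$ cross $\Sigma$ transversally in the same direction. As in \cite{BCT}, we write $H_p^c(n)$ for the supremum of the number of crossing limit cycles in this class, and $M_p^c(n)$ for the supremum of the number of those that bifurcate from one singular point or sliding segment.

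For $n=1$, an example with three crossing limit cycles was found numerically by Huan and Yang \cite{HY} and confirmed by Llibre and Ponce \cite{LP}. A recent preprint of Xu and Yu \cite{XY} asserts that $H_p^c(1)=3$.

For $n=2$, five cycles were obtained by Llibre and Mereu \cite{LM}, eight by Llibre and Tang \cite{LT}, and ten by Tian and Yu \cite{TY}. Examples with $16$ and with $13$ cycles were announced in \cite{CNT} and \cite{GT}. Braun, da Cruz, and Torregrosa \cite{BCT} reported that the calculations behind both examples are wrong, and proved that
\[
H_p^c(2)\geq M_p^c(2)\geq12 .
\]
To our knowledge this has not been improved, and it is quoted as the current bound by Ascoli and Novaes \cite{AN}. Cycles in several nests were considered in \cite{CRT}, where five crossing limit cycles coexist with six that do not meet $\Sigma$.

In this paper we improve both bounds. We perturb the quadratic vector field
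\begin{equation}\label{eq:X0}
X_0:\qquad \dot x=2xy,\qquad \dot y=1-x^2+y^2,
\end{equation}
which has two centers $(\pm1,0)$, both on $\Sigma$. It is the isochronous system $S_1$ of Loud \cite{Loud}, namely $\dot x=-y+x^2-y^2$, $\dot y=x(1+2y)$, after the change $(x,y)\mapsto(1+2y,2x)$ and a rescaling of time. For this system and this line, first order averaging gives five limit cycles around one center \cite{BCT,CNT}.

\begin{theorem}\label{thm:17}
Let $B^r$ and $B^l$ be disjoint neighborhoods of $(1,0)$ and $(-1,0)$. There are piecewise quadratic systems \eqref{eq:Z}, with $Z^+$ and $Z^-$ arbitrarily close to $X_0$, that have at least $9$ hyperbolic crossing limit cycles in $B^r$ and at least $8$ in $B^l$. In particular, $H_p^c(2)\geq17$.
\end{theorem}

The bound in Theorem~\ref{thm:17} also exceeds the number claimed in \cite{CNT}. If all the parameters are used at one center, the same method gives the following.

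\begin{theorem}\label{thm:14}
Let $B$ be a neighborhood of $(1,0)$. There are piecewise quadratic systems \eqref{eq:Z}, with $Z^+$ and $Z^-$ arbitrarily close to $X_0$, that have at least $14$ nested hyperbolic crossing limit cycles in $B$. In particular, $M_p^c(2)\geq14$.
\end{theorem}

The next table compares the lower bounds. We obtain no upper bounds, and we do not decide whether $16$ cycles can lie in a single nest.

\begin{center}
\begin{tabular}{|c|c|c|}
\cline{2-3}
\multicolumn{1}{c|}{} & \cite{BCT} & this paper\\
\hline
$H_p^c(2)$ & $12$ & $17$\\
\hline
$M_p^c(2)$ & $12$ & $14$\\
\hline
\end{tabular}
\end{center}

Let us explain where the new cycles come from. In \cite{BCT}, constant terms are added to the perturbation only at the end, and they give one cycle through a pseudo-Hopf bifurcation. We use them from the beginning. The singular points of $Z^\pm$ are placed at distances of order $s$ from $\Sigma$, and we look for cycles of amplitude much larger than $s$. The Taylor coefficients in $s$ of the difference function are then Laurent series in the amplitude, and their polar parts give three further cycles in each nest. To exploit them we make the difference function vanish to order $s^6$, which leads to distances in the ratio $(1+\sqrt5):(1-\sqrt5)$ for the two zones. We avoid high order averaging by joining the two zones with a path of quadratic systems, along which the derivative of the half-return map is given by one exact formula. Finally, the symmetry $x\mapsto-x$ of $X_0$ allows most parameters to create a cycle in both nests at once.

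Some of these ideas have precedents. That constant terms may produce more than one cycle is known for piecewise linear systems \cite{BPT,HZ}, and a related phenomenon at tangential singularities is studied in \cite{NS}. The use of symmetric nests is classical; see \cite{JS} for piecewise cubic systems. Rescaling the parameters so that terms of different orders compete is also the strategy of \cite{BCT}. The use of primitives in Section~\ref{sec:linear} follows Fran\c{c}oise \cite{Fra}.

The paper is organized as follows. In Section~\ref{sec:method} we construct the perturbations and find the leading term of their difference function. In Section~\ref{sec:linear} we compute the resulting bifurcation function on the two period annuli of $X_0$. In Section~\ref{sec:proofs} we count its zeros and prove Theorems~\ref{thm:17} and \ref{thm:14}.

\section{Finding limit cycles by comparing two half-return maps}\label{sec:method}

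\subsection{The difference function}
The function $H=(x^2+y^2+1)/x$ is a first integral of $X_0$. For $0<|\xi|<1$, the orbit through $(\xi,0)$ is a circle that enters $y>0$ and returns to $y=0$ at $(1/\xi,0)$. We keep $\xi$ in an arbitrary compact subset of $\{0<|\xi|<1\}$, and the meaning of ``small'' may depend on this subset.

A \emph{half system} is a triple $(X,\ell,\sigma)$, where $X$ is a quadratic vector field close to $X_0$, $\ell(x)$ is a small polynomial of degree at most one, and $\sigma$ is a small real number. Put $x_1=\xi+\sigma$. The orbit of $X$ through $(x_1,\ell(x_1))$ enters the region $y>\ell(x)$ and first returns to its boundary, transversally, at a point $(x_2,\ell(x_2))$. We call this piece of orbit \emph{the arc}, and $\Pi(\xi)=x_2-\sigma$ the \emph{half-return map}. It is analytic in $\xi$ and in the half system.

Given two half systems $(X^\pm,\ell^\pm,\sigma^\pm)$, let $Z^+$ and $Z^-$ be the images of $X^+$ and $-X^-$ under the affine maps
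\[
(x,y)\mapsto(x-\sigma^+,\,y-\ell^+(x))\quad\text{and}\quad(x,y)\mapsto(x-\sigma^-,\,\ell^-(x)-y),
\]
respectively. Both are quadratic, and both are close to $X_0$ because $X_0$ is reversible with respect to $y\mapsto-y$. The field $Z^+$ carries $(\xi,0)$ to $(\Pi^+(\xi),0)$ through $y>0$, and $Z^-$ carries $(\Pi^-(\xi),0)$ to $(\xi,0)$ through $y<0$. Hence distinct simple zeros of the \emph{difference function}
\[
\Delta=\Pi^+-\Pi^-
\]
give distinct hyperbolic crossing limit cycles of \eqref{eq:Z}.

We write $X\wedge Y$ for the determinant of two vectors. Integrals in $t$ are taken along the arc, and $[g]$ is the value of $g$ at the end of the arc minus its value at the beginning. Define $m$ along the arc, and the polynomial $W$, by
\[
\dot m=-m\operatorname{div}X,\qquad m(0)=\xi^{-2},\qquad W(x)=X(x,\ell(x))\wedge(1,\ell').
\]
The values of $m$ at the two ends are denoted by $m_1$ and $m_2$. For $(X_0,0,0)$ we have $m=x^{-2}$ and $W=x^2-1$.

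\begin{lemma}\label{lem:var}
We have $m_2W(x_2)\,\Pi'(\xi)=m_1W(x_1)$. If the half system depends on a parameter and $\partial$ is the derivative with respect to it, then
\[
m_2W(x_2)\,\partial\Pi=\int m\,X\wedge\partial X\,dt-\big[m\,(W\partial\sigma+\dot x\,\partial\ell)\big].
\]
\end{lemma}

\begin{proof}
Let $z(t)$ be the solution that describes the arc. The variational equation gives $\frac{d}{dt}(m\,X\wedge\partial z)=m\,X\wedge\partial X$. A change of the flight time adds a multiple of $X$ to the variation of the end point, and so does not affect $X\wedge\partial z$. At the two ends, $X\wedge\partial z=W(x_i)\,\partial x_i+\dot x\,\partial\ell(x_i)$, with $\partial x_1=\partial\sigma$ and $\partial x_2=\partial\Pi+\partial\sigma$. This proves the second formula. The first follows in the same way by differentiating with respect to $\xi$.
\end{proof}

\subsection{A family of quadratic systems}
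Let $\lambda=(\delta,\beta,\e)$ be small, and put
\[
\gamma=\delta-2,\qquad Q(x)=x^2+\beta x-1.
\]
For small polynomials $q(x)$ and $\kappa(x)$ of degree at most two, consider the cubic polynomial $K$ and the quadratic vector field $X$ given by
\begin{equation}\label{eq:family}
K=\int_0^x(Q-\gamma q)\,dx+x(y^2-q)+\e(y^3+\kappa y),\qquad X=(K_y,\,-K_x-\gamma y^2).
\end{equation}
For $q=\kappa=0$ this is
\begin{equation}\label{eq:Xl}
X_\lambda:\qquad \dot x=2xy+3\e y^2,\qquad \dot y=-Q(x)+(1-\delta)y^2,
\end{equation}
which reduces to $X_0$ at $\lambda=0$. Since $\operatorname{div}X=-2\gamma y$, the operator $\D g=Xg+2\gamma yg$ satisfies
\begin{equation}\label{eq:D}
\int m\,\D g\,dt=[mg].
\end{equation}

\begin{lemma}\label{lem:special}
Fix $\lambda$, and let $q,\kappa,\ell,\sigma$ depend on a parameter in such a way that $\partial\kappa=-\frac32\partial q$. Then
\[
m_2W(x_2)\,\partial\Pi=-\frac{\gamma\e}{3}\int m\,\partial(\kappa^2)\,dt+\Big[m\Big(\big(x+\tfrac32\e\ell\big)(\partial q-2\ell\,\partial\ell)-W\partial\sigma-\e\kappa\,\partial\ell\Big)\Big].
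\]
\end{lemma}

\begin{proof}
Put $g=x+\frac32\e y$. Then $\partial K=-\gamma\int_0^x\partial q\,dx-g\,\partial q$ and $\dot x=K_y=2yg+\e\kappa$. Therefore
\[
X\wedge\partial X=-X(\partial K)=\gamma K_y\,\partial q+X(g\,\partial q)=\gamma\e\kappa\,\partial q+\D(g\,\partial q).
\]
Now use $\kappa\,\partial q=-\frac13\partial(\kappa^2)$, formula \eqref{eq:D}, and Lemma~\ref{lem:var}.
\end{proof}

We shall also use that, when $q=\ell^2+\tilde q$,
\begin{equation}\label{eq:W}
W=\frac{d}{dx}K(x,\ell(x))+\gamma\ell^2=Q-(x\tilde q)'-\gamma\tilde q+\e(\ell^3+\kappa\ell)'.
\end{equation}

\subsection{Joining the two half systems}\label{sub:path}
Fix $L(x)=x+\mu$ with $|\mu|<1$. Let $a(x)$ and $b(x)$ be polynomials of degree at most one, and let $Y$ be a vector field of degree at most two. The parameters $(a,b,Y)$ stay in a bounded set, while $s$ is small. For $\tau$ between
\[
\tau_-=1-\sqrt5\qquad\text{and}\qquad\tau_+=1+\sqrt5
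\]
we define a half system $(X,\ell,\sigma)$, with $X$ as in \eqref{eq:family}, by
\[
\ell=s\tau L+s^2a,\qquad q=\ell^2+\tilde q,\qquad \kappa=s^2k-\tfrac32q .
\]
Here $k(x)$ is a polynomial of degree at most two that does not depend on $\tau$, and $(\tilde q,\sigma)$ is the solution of
\begin{equation}\label{eq:ode}
\big(x+\tfrac32\e\ell\big)\,\partial_\tau\tilde q-W\,\partial_\tau\sigma=\e s\kappa L,\qquad (\tilde q,\sigma)|_{\tau=\tau_-}=(0,0).
\end{equation}
This is an identity between polynomials in $x$ of degree at most three. As $x+\frac32\e\ell$ and $W$ are close to $x$ and $x^2-1$, it determines the polynomial $\partial_\tau\tilde q$, of degree at most two, and the number $\partial_\tau\sigma$. So \eqref{eq:ode} is an analytic differential equation in $\R^4$. For small $s$ its solution exists on $[\tau_-,\tau_+]$, and $\tilde q$ and $\sigma$ are $O(\e s^3)$.

A subscript $\pm$ will denote the value at $\tau_\pm$. We determine $k$ by the condition
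\begin{equation}\label{eq:k}
\kappa_++\kappa_-=s^4b .
\end{equation}
After division by $s^2$ it reads $2k-18L^2+O(s)=0$, so the implicit function theorem applies. We get
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa&=\tfrac34(\ell_+^2+\ell_-^2)-\tfrac32\ell^2+\tfrac34\tilde q_+-\tfrac32\tilde q+\tfrac12s^4b\\
&=s^2\varphi(\tau)L^2+O(s^3),\qquad\text{where}\quad\varphi(\tau)=\tfrac32(6-\tau^2).
\end{aligned}
\end{equation}
By \eqref{eq:ode} and \eqref{eq:kappa}, the coefficient of $s^3$ in $\tilde q$ does not depend on $(a,b,Y)$. We record that $\varphi(\tau_\pm)=\mp3\sqrt5$ and that, since $(\varphi^2)'=9\tau(\tau^2-6)$,
\begin{equation}\label{eq:moments}
\int_{\tau_-}^{\tau_+}\tau^i(\varphi^2)'\,d\tau=0,\quad0,\quad120\sqrt5,\quad\frac{2880\sqrt5}{7}\qquad\text{for } i=0,1,2,3.
\end{equation}

The piecewise system that we study is formed from the two half systems
\[
(X^-,\ell^-,\sigma^-)=(X,\ell,\sigma)|_{\tau_-},\qquad (X^+,\ell^+,\sigma^+)=(X+\e s^6Y,\ell,\sigma)|_{\tau_+}.
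\]
It tends to $X_0$ as $(s,\lambda)\to0$. Equation \eqref{eq:ode} says that the bracket in Lemma~\ref{lem:special} vanishes along the path. Hence, writing $J_\tau[f]=\int mf(x)\,dt$ for the half system at $\tau$, we have the exact formula
\begin{equation}\label{eq:exact}
\partial_\tau\Pi=-\frac{\gamma\e}{3}\,\frac{J_\tau[\partial_\tau\kappa^2]}{m_2W(x_2)} .
\end{equation}

\subsection{Expanding the difference function}
From now on, unless otherwise stated, $m$, $\D$, integrals in $t$, and brackets refer to the half system $(X_\lambda,0,0)$.

Near each end of its arc we can use $y$ as a parameter, and then $dx/dy=dm/dy=0$ and $\dot y=-Q$ at $y=0$. So, if $F(x,y)$ is analytic near the arc and $F_y(x,0)=0$,
\begin{equation}\label{eq:fp}
\int_{y\geq\rho}mFy^{-2}\,dt=\frac1\rho\Big[\frac{mF}{Q}\Big]+\fp\int mFy^{-2}\,dt+O(\rho)\qquad(\rho\to0^+).
\end{equation}
The constant term in this expansion is by definition the \emph{finite part}. It is analytic in $\xi$ and $\lambda$. If $g$ is analytic near the arc and even in $y$, then $mg/y$ has no constant term in $y$ at either end, and therefore
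\begin{equation}\label{eq:fpD}
\fp\int m\,\D(g/y)\,dt=0 .
\end{equation}

\begin{lemma}\label{lem:J}
For polynomials $f(x)$ of degree at most four,
\[
J_\tau[f]=\int mf\,dt-\Big[\frac{m\ell f}{Q}\Big]-\frac{s^2\tau^2}{2}\,\fp\int mL^2fy^{-2}\,dt+s^2J^*[f]+O(s^3),
\]
where $J^*$ is a linear functional that does not depend on $\tau$.
\end{lemma}

\begin{proof}
We can drop $\tilde q$ and $\sigma$, which are $O(s^3)$. Modulo $s^3$, the term $s^2k$ of $\kappa$ acts only through its first variation at $s=0$, and this gives $s^2J^*$. It remains to take $q=\ell^2$, $\kappa=-\frac32\ell^2$, $\sigma=0$, and to find the Taylor polynomial of degree two in $\ell$. So let $\ell=s\ell_1$, with $\ell_1$ any polynomial of degree at most one. We must show that the coefficients of $s$ and $s^2$ in the integral are
\begin{equation}\label{eq:claim}
-\Big[\frac{m\ell_1f}{Q}\Big]\qquad\text{and}\qquad-\frac12\,\fp\int m\ell_1^2fy^{-2}\,dt .
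\end{equation}
For this family, Lemma~\ref{lem:special} gives $\partial_s\Pi=O(s^2)$, and \eqref{eq:W} gives $W=Q+O(s^3)$. By the first formula of Lemma~\ref{lem:var}, both $x_2$ and $m_2$ are independent of $s$ modulo $s^3$.

Put $v=y^2-\ell(x)^2$. For small $\rho>0$ and $|s|\ll\rho$, cut the arc into three pieces at the two points where $v=\rho^2$.

\emph{The end pieces.} On the first piece take $y$ as a parameter. Let $O_i$ denote a convergent series in $(y,s)$ whose terms have total degree at least $i$. We have $\dot x=2xy+O_2$, $\dot y=-Q(x)+O_2$, and $\dot m=2\gamma ym$. Hence
\[
x=x_1-\frac{x_1v}{Q(x_1)}+O_3,\qquad m=m_1-\frac{\gamma m_1v}{Q(x_1)}+O_3,
\]
and the integral of $mf\,dt$ up to height $y$ is $-\dfrac{m_1f(x_1)}{Q(x_1)}\,(y-\ell(x_1))+O_3$. At the cut, $y/\rho$ is an analytic function of $(\rho,s/\rho)$. So there the coefficients of $s$ and $s^2$ in any term $O_3$ are $O(\rho)$, and the same is true of those of $y-\sqrt{\rho^2+\ell(x_1)^2}$. The last piece is treated in the same way, starting from $(x_2,m_2)$. Together, the two end pieces contribute
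\begin{equation}\label{eq:ends}
-\Big[\frac{m\ell_1f}{Q}\Big]+O(\rho)\qquad\text{and}\qquad\frac1{2\rho}\Big[\frac{m\ell_1^2f}{Q}\Big]+O(\rho)
\end{equation}
to the coefficients of $s$ and $s^2$. Also, the coefficients of $s$ and $s^2$ in the values of $x$ and $m$ at the first cut are $O(\rho)$.

\emph{The middle piece.} Use the coordinates $(x,v)$ and the time $\varsigma$ given by $d\varsigma=2y\,dt$. With $\Omega(x,v)=y^3+\kappa y=(v+q)^{1/2}(v-q/2)$, system \eqref{eq:family} becomes
\[
\frac{dx}{d\varsigma}=x+\e\Omega_v,\qquad\frac{dv}{d\varsigma}=-Q-(1+\gamma)v-\e\Omega_x,\qquad\frac{dm}{d\varsigma}=\gamma m .
\]
For fixed $\rho$ we have $\Omega=v^{3/2}+O(s^4)$. Thus, modulo $s^4$, the point $(x,\sqrt v)$ follows an orbit of $X_\lambda$, and the contribution of this piece is the integral of $mf\,(1+s^2\ell_1^2/y^2)^{-1/2}dt$ over the part $y\geq\rho$ of that orbit. The integral of $mf\,dt$ over that part depends smoothly on the initial values of $(x,m)$, uniformly as $\rho\to0$. So the middle piece contributes
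\[
O(\rho)\qquad\text{and}\qquad-\frac12\int_{y\geq\rho}m\ell_1^2fy^{-2}\,dt+O(\rho)
\]
to the coefficients of $s$ and $s^2$. Adding \eqref{eq:ends}, using \eqref{eq:fp}, and letting $\rho\to0$, we obtain \eqref{eq:claim}.
\end{proof}

Let $\Lambda=m_2Q(x_2)\neq0$, computed for $(X_\lambda,0,0)$, and normalize the difference function as
\[
\Phi=\frac{\Lambda\,\Delta}{20\sqrt5\,\gamma\,\e s^6}.
\]

\begin{proposition}\label{prop:lead}
The function $\Phi$ is analytic in $(\xi,s,\lambda,a,b,Y)$, also at $\e s=0$, and
\[
\Phi|_{s=0}=\fp\int mL^6y^{-2}\,dt+\int m\Big(\frac{L^2b}{10}+\frac{X_\lambda\wedge Y}{20\sqrt5\,\gamma}\Big)dt+\Big[\frac{m\,(2L^4a+G^*)}{Q}\Big].
\]
Here $G^*(x)$ is a polynomial of degree at most five, analytic in $\lambda$ and independent of $(a,b,Y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:var}, the term $\e s^6Y$ contributes $\e s^6\big(\Lambda^{-1}\int m\,X_\lambda\wedge Y\,dt+O(s)\big)$ to $\Delta$. The rest of $\Delta$ is the integral of \eqref{eq:exact} over $[\tau_-,\tau_+]$.

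The numerator in \eqref{eq:exact} is $O(s^4)$. The denominator equals $\xi^{-2}W(x_1)/\Pi'(\xi)$. Since $\partial_\tau\Pi=O(s^4)$, and $W(x_1)=Q(\xi)+O(s^3)$ by \eqref{eq:W}, the denominator is independent of $\tau$ modulo $s^3$, and it tends to $\Lambda$ as $s\to0$. So it can be taken out of the integral with an error $O(\e s^7)$.

We now integrate in $\tau$ the terms of Lemma~\ref{lem:J}, with $f=\partial_\tau\kappa^2$. By \eqref{eq:k} and \eqref{eq:kappa},
\[
\int_{\tau_-}^{\tau_+}\partial_\tau\kappa^2\,d\tau=(\kappa_+-\kappa_-)\,s^4b=-6\sqrt5\,s^6L^2b+O(s^7).
\]
This handles the first term, and shows that the term in $J^*$ contributes $O(s^8)$. By \eqref{eq:moments}, the third term contributes $-60\sqrt5\,s^6\fp\int mL^6y^{-2}dt+O(s^7)$.

The second term contributes $-[mG/Q]$, where $G=\int_{\tau_-}^{\tau_+}\ell\,\partial_\tau\kappa^2\,d\tau$. Write $\ell_\pm=\bar\ell\pm d$, so that $\bar\ell=sL+s^2a$ and $d=\sqrt5\,sL$. If we keep only the terms $\frac34(\ell_+^2+\ell_-^2)-\frac32\ell^2$ of \eqref{eq:kappa}, then $G$ becomes
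\[
9\int_{\bar\ell-d}^{\bar\ell+d}\ell^2(\ell^2-\bar\ell^2-d^2)\,d\ell=\frac{12}{5}\,d^3(5\bar\ell^2-d^2)=120\sqrt5\,s^6L^4a+O(s^7).
\]
The other terms of \eqref{eq:kappa} are $O(s^3)$, and their coefficient of $s^3$ does not depend on $(a,b,Y)$. They add $60\sqrt5\,s^6G^*+O(s^7)$ to $G$, with $G^*$ as in the statement. Multiplying the three contributions by $-\gamma\e/3$ we obtain the formula. In particular, the analytic function $\Delta$ is divisible by $\e s^6$.
\end{proof}

The parameters $(a,b,Y)$ can be replaced by more convenient ones. Let $\mathcal P_4$ be the space of real polynomials in $(x,y)$ of degree at most four. For $j=\pm1$, put
\[
f_j=x^3(x+j),\qquad R_j=\fp\int mf_jy^{-2}\,dt .
\]

\begin{proposition}\label{prop:free}
Let $P\in\mathcal P_4$, and let $G(x)$ be a polynomial of degree at most five. For small $\lambda$ we can choose $(a,b,Y)$, analytically in $(\lambda,P,G)$, so that
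\[
\Phi|_{s=0}=\sum_{j=\pm1}\big(A_j+O(\beta)\big)R_j+\int mP\,dt+\Big[\frac{mG}{Q}\Big],\qquad A_j=\tfrac12L(j)^6 .
\]
\end{proposition}

\begin{proof}
We have $f_j(j)=2$ and $f_j(-j)=0$. Interpolating at the zeros of $Q$, we can write $L^6=\sum_j(A_j+O(\beta))f_j+Qg$, with $g(x)$ of degree four. By \eqref{eq:Xl}, the function $Qgy^{-2}-\D(g/y)$ belongs to $\mathcal P_4$. So, by \eqref{eq:fpD}, $\fp\int mQgy^{-2}dt$ is the integral of $m$ times an element of $\mathcal P_4$.

Since $L$ does not vanish at the zeros of $Q$, there is a unique $a$ such that $2L^4a+G^*-G=Qg_1$ for some polynomial $g_1(x)$ of degree at most three. Then $[mg_1]=\int m\,\D g_1\,dt$, and $\D g_1\in\mathcal P_4$.

It remains to check that $b$ and $Y$ can produce the integral of $m$ times any element of $\mathcal P_4$. By \eqref{eq:D}, $\int m\,\D(y)\,dt=\int m\,\D(y^2)\,dt=0$. So it is enough to show that the polynomials
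\[
X_\lambda\wedge Y,\qquad L^2b,\qquad\D(y),\qquad\D(y^2)
\]
span $\mathcal P_4$, which has dimension $15$, and we may suppose $\lambda=0$. The components of $X_0$ are coprime, so the polynomials $X_0\wedge Y$ form a space of dimension $11$. They all vanish at the four points $(\pm1,0)$, $(0,\pm i)$. The polynomials $L^2$ and $xL^2$ take independent values at $(\pm1,0)$. Finally, $\D(y)$ and $\D(y^2)$ vanish at $(\pm1,0)$ and take the values $4$ and $\pm4i$ at $(0,\pm i)$. Hence the span has dimension $11+2+2=15$.
\end{proof}

\section{The bifurcation function on the two period annuli of $S_1$}\label{sec:linear}

We write $\xi=e^{-\theta}$ on the right annulus and $\xi=-e^{-\theta}$ on the left one, with $\theta>0$, and we distinguish them by the superscripts $r$ and $l$. We put
\[
h=2\cosh\theta,\qquad S=\sinh\theta .
\]
The \emph{order} of a function is its order at $\theta=0$, which is negative at a pole.

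\subsection{Integrals along the circles}
Let $\lambda=0$. On the right annulus the arc is $y^2=hx-1-x^2$, $e^{-\theta}\leq x\leq e^\theta$, with $dt=dx/(2xy)$ and $m=x^{-2}$. The substitution $x\mapsto1/x$ gives $\int x^{i}dt=\int x^{1-i}dt$, and elementary integration yields
\begin{equation}\label{eq:table}
\begin{gathered}
\int dt=\int x\,dt=\frac\pi2,\qquad\int x^{-1}dt=\int x^2dt=\frac{\pi h}4,\qquad\int x^{-2}dt=\frac{\pi(3h^2-4)}{16},\\
\int y\,dt=\theta,\qquad\int xy\,dt=\int\frac yx\,dt=S,\qquad\int\frac y{x^2}\,dt=\frac{hS}2,\qquad\int\frac{y^3}x\,dt=h\theta-2S,\\
\Big[\frac1{x^2-1}\Big]=\frac h{2S},\qquad\Big[\frac x{x^2-1}\Big]=\frac1S .
\end{gathered}
\end{equation}
The values on the left annulus are obtained by the symmetry $x\mapsto-x$. Consider the spaces
\[
\mathcal U_0=\langle h/S,\ 1,\ \theta,\ h,\ hS,\ h^2\rangle,\qquad\mathcal U_1=\langle1/S,\ 1,\ S,\ h,\ h\theta\rangle .
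\]
The elements $1/S$, $1$, $S$, $h-2$, $h\theta-2S$ of $\mathcal U_1$ have orders $-1,0,1,2,3$. Similarly, $\mathcal U_0$ has a basis with orders $-1,0,\dots,4$.

\begin{lemma}\label{lem:U}
For any $u_0\in\mathcal U_0$ and $u_1\in\mathcal U_1$ there are $P$ and $G$ such that, at $\lambda=0$, the function $\int mP\,dt+[mG/Q]$ equals $u_0+u_1$ on the right annulus and $u_0-u_1$ on the left one.
\end{lemma}

\begin{proof}
By \eqref{eq:table}, the monomials $P=1,x^2,x^4,y,x^2y$ and $G=x^2$, which are even in $x$, give a basis of $\mathcal U_0$. The monomials $P=x,x^3,x^3y,xy^3$ and $G=x^3$, which are odd in $x$, give a basis of $\mathcal U_1$.
\end{proof}

\subsection{The terms of first order in $\lambda$}
For any function $\phi$ and $\psi=x^2\phi$, equation \eqref{eq:Xl} gives
\[
\D\psi=x^2X_0\phi+3\e y^2\psi_x-(\beta x+\delta y^2)\psi_y+2\delta y\psi .
\]
Suppose that $\psi$ has the form $g/y$ as in \eqref{eq:fpD}, or that it is analytic near the arc and vanishes on $y=0$. Then $\fp\int m\,\D\psi\,dt=0$ for all $\lambda$, and consequently
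\begin{equation}\label{eq:fran}
\begin{aligned}
\fp\int m\,x^2X_0\phi\,dt=\fp\int\Big(&\delta\,(y^2\phi_y-2y\phi)+\beta x\phi_y\\
&-3\e y^2\big(\phi_x+2\phi/x\big)\Big)dt+O(|\lambda|^2),
\end{aligned}
\end{equation}
where the integral on the right is taken along the arc of $X_0$.

\begin{lemma}\label{lem:R}
We have $R_1^r=\e N_1+O(|\lambda|^2)$ and $R_{-1}^r=\delta E_1+\beta E_2+\e N_{-1}+O(|\lambda|^2)$, where
\[
E_1=-\frac{4\pi(h+1)}{(h+2)^2},\qquad E_2=-\frac{2\pi}{(h+2)^2},\qquad N_j=-\frac{12(h-j)\theta+(6-9jh)S}{(h-2j)^2}.
\]
Moreover, $R_j^l(\delta,\beta,\e)=R_{-j}^r(\delta,-\beta,-\e)$.
\end{lemma}

\begin{proof}
Take $\phi=\dfrac{x-j}{(H-2j)\,y}$. As $x(H-2j)=(x-j)^2+y^2$, we get $X_0\phi=x(x+j)y^{-2}$, that is, $x^2X_0\phi=f_jy^{-2}$. So \eqref{eq:fran} computes $R_j$. On the arc of $X_0$ we have $H=h$, $H_x=2-h/x$, $H_y=2y/x$, and
\[
\phi_y=-\frac{x-j}{(h-2j)y^2}-\frac{2(x-j)}{x(h-2j)^2}.
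\]
From \eqref{eq:table} and $y^2=hx-1-x^2$ we obtain
\[
\int(x-j)\,dt=\frac\pi2(1-j),\qquad\int\frac{(x-j)y^2}{x}\,dt=\frac\pi4(h-2)(1-j).
\]
Also $\fp\int x(x-j)y^{-2}dt=0$, by \eqref{eq:fran} with $\lambda=0$ and $-j$ in place of $j$. Hence the coefficients of $\delta$ and $\beta$ are
\[
-\frac{3\pi(1-j)}{2(h-2j)}-\frac{\pi(h-2)(1-j)}{2(h-2j)^2}\qquad\text{and}\qquad-\frac{\pi(1-j)}{(h-2j)^2}.
\]
They vanish for $j=1$, and they equal $E_1$ and $E_2$ for $j=-1$. The coefficient of $\e$ is
\[
-\frac32\int_{e^{-\theta}}^{e^\theta}\Big(\frac{3-2j/x}{h-2j}-\frac{(x-j)(2-h/x)}{(h-2j)^2}\Big)\frac{dx}x=-\frac32\Big(\frac{6\theta-4jS}{h-2j}+\frac{2(h+2j)(\theta-jS)}{(h-2j)^2}\Big),
\]
which is $N_j$. Finally, $x\mapsto-x$ transforms $X_{(\delta,\beta,\e)}$ into $X_{(\delta,-\beta,-\e)}$, and $f_j$ into $f_{-j}$.
\end{proof}

We need the behavior of these functions at $\theta=0$. With $\omega=(h-2)/4=\sinh^2(\theta/2)$,
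\begin{equation}\label{eq:E}
\begin{aligned}
E_1&=-\frac\pi4(3-2\omega+\omega^2)+\frac\pi4\,\frac{\omega^4}{(1+\omega)^2},\\
E_2&=-\frac\pi8(1-2\omega+3\omega^2)+\frac\pi8\,\frac{4\omega^3+3\omega^4}{(1+\omega)^2}.
\end{aligned}
\end{equation}
The functions $N_{\pm1}$ are odd, of order at least $-1$. Using $h^2-4=4S^2$ and
\[
\theta\cosh\theta=S+\tfrac13S^3-\tfrac2{15}S^5+\tfrac8{105}S^7-\tfrac{16}{315}S^9+O(S^{11}),
\]
we find
\begin{equation}\label{eq:N}
\begin{aligned}
N_1+N_{-1}&=\frac{15}S-12\,\frac{(1+S^2)\,\theta\cosh\theta-S}{S^4}\\
&=-\frac1S-\frac{12}5S+\frac{36}{35}(h\theta-2S)-\frac{16}{525}S^5+O(S^7).
\end{aligned}
\end{equation}

\subsection{The term of first order in $s$}

\begin{lemma}\label{lem:T}
For any fixed $(a,b,Y)$, let $T=\partial_s\Phi$ at $s=0$, $\lambda=0$. Then $T^r$ and $T^l$ are meromorphic at $\theta=0$, and
\[
T^r=-\tfrac{16}7L(1)^7\theta^{-3}+O(\theta^{-2}),\qquad T^l=-\tfrac{16}7L(-1)^7\theta^{-3}+O(\theta^{-2}).
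\]
\end{lemma}

\begin{proof}
At $\lambda=0$ we have $\tilde q=0$ and $\sigma=0$. The field $X$ of the path is $\dot x=2xy$, $\dot y=1-x^2+y^2+xq'-q$, with $q=\ell^2$, and it has the first integral $(x^2+1+y^2-\ell^2)/x$. So $\Pi=1/\xi$, $m=x^{-2}$, and $W=Q$, for all $s$ and $\tau$. By \eqref{eq:exact} and Lemma~\ref{lem:var},
\[
\Phi|_{\lambda=0}=-\frac1{60\sqrt5\,s^6}\int_{\tau_-}^{\tau_+}J_\tau[\partial_\tau\kappa^2]\,d\tau-\frac1{40\sqrt5}\int x^{-2}X\wedge Y\,dt,
\]
the last integral being taken for the half system at $\tau_+$.

Near the center $(j,0)$, put $x=j(1+\theta\bar x)$, $y=\theta\bar y$, and $s=\theta\bar s$. The rescaled field, line, and initial point are analytic in $(\theta,\bar s)$ near $(0,0)$. At $\theta=0$ they are $\dot{\bar x}=2\bar y$, $\dot{\bar y}=-2\bar x$, the line $\bar y=\bar s\tau L(j)$, and its point with $\bar x=-1$. The flight time is then $\frac\pi2-\arctan(\bar s\tau L(j))$. Hence the second integral above is analytic in $(\theta,\bar s)$, and its coefficient of $s$ is meromorphic of order at least $-1$. By \eqref{eq:kappa}, the first integral is $\theta^4\,\Gamma(\theta,\bar s)$, with $\Gamma$ analytic and
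\[
\Gamma(0,\bar s)=\bar s^4L(j)^4\int_{\tau_-}^{\tau_+}\Big(\frac\pi2-\arctan\big(\bar s\tau L(j)\big)\Big)(\varphi^2)'\,d\tau=\frac{960\sqrt5}7L(j)^7\bar s^7+O(\bar s^9)
\]
by \eqref{eq:moments}. So its coefficient of $s^7$ is $\theta^{-3}$ times an analytic function whose value at $\theta=0$ is $\frac{960\sqrt5}7L(j)^7$. The lemma follows.
\end{proof}

\subsection{The bifurcation function}
Choose $(a,b,Y)$ by Proposition~\ref{prop:free}, and replace $(s,\lambda,P,G)$ by $(\eta s,\eta\lambda,\eta P,\eta G)$. The new parameters $(s,\lambda,P,G)$ are arbitrary and fixed, and $\eta\to0$. Since $R_j=0$ at $\lambda=0$, we have $\Phi=\eta\Psi+O(\eta^2)$. By Lemmas~\ref{lem:U}, \ref{lem:R}, and \ref{lem:T},
\begin{equation}\label{eq:Psi}
\begin{aligned}
\Psi^r&=A_{-1}(\delta E_1+\beta E_2)+\e(A_1N_1+A_{-1}N_{-1})+sT^r+u_0+u_1,\\
\Psi^l&=A_1(\delta E_1-\beta E_2)-\e(A_{-1}N_1+A_1N_{-1})+sT^l+u_0-u_1,
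\end{aligned}
\end{equation}
where $A_{\pm1}=\frac12(1\pm\mu)^6$, and $u_0\in\mathcal U_0$ and $u_1\in\mathcal U_1$ can be chosen freely. The implicit function theorem, applied to the analytic function $\Phi/\eta$, gives the following.

\begin{proposition}\label{prop:cycles}
Suppose that $\e s\neq0$, and fix finitely many simple positive zeros of $\Psi^r$ and $\Psi^l$. For all small $\eta>0$, the piecewise quadratic system has one hyperbolic crossing limit cycle for each of these zeros. As $\eta\to0$, the fields $Z^\pm$ tend to $X_0$ and the cycles tend to the corresponding circles.
\end{proposition}

\section{Limit cycles in two nests and in one nest}\label{sec:proofs}

Fix $\theta_0>0$ so small that the circles with $\theta\leq\theta_0$ lie in the interior of the given neighborhoods. In this section, \emph{zero} means simple zero in $(0,\theta_0)$. We use repeatedly the following form of Descartes' rule.

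\begin{lemma}\label{lem:add}
Let $F$ and $g$ be non-zero analytic functions on $(0,\infty)$, meromorphic at $0$, such that the order of $g$ is smaller than that of $F$. Suppose that $F$ has $n$ zeros. If $\nu\neq0$ is small and the leading coefficients of $F$ and $\nu g$ have opposite signs, then $F+\nu g$ has at least $n+1$ zeros.
\end{lemma}

\begin{proof}
The $n$ zeros persist. On a small interval $(0,\theta_1)$, the quotient $F/g$ has non-vanishing derivative and tends to $0$ as $\theta\to0$. So it takes the value $-\nu$ there.
\end{proof}

\subsection{Seventeen limit cycles in two nests}

\begin{proof}[Proof of Theorem~\ref{thm:17}]
We start with $\delta=1$ and $s=0$ in \eqref{eq:Psi}. There is a unique choice of $u_0$ and $u_1$ for which $\Psi^r$ and $\Psi^l$ have order at least four and opposite coefficients of $\theta^4$. By \eqref{eq:E}, it gives
\[
\begin{aligned}
\Psi^r&=\phantom{-}\Theta\,\omega^2+\frac{\pi A_{-1}}8\,\frac{\omega^3\big((2+3\beta)\omega+4\beta\big)}{(1+\omega)^2}+\e\widetilde N^r,\\
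\Psi^l&=-\Theta\,\omega^2+\frac{\pi A_1}8\,\frac{\omega^3\big((2-3\beta)\omega-4\beta\big)}{(1+\omega)^2}+\e\widetilde N^l,
\end{aligned}
\]
where
\[
\Theta=\frac\pi{32}\Big((1+\mu)^6(2-3\beta)-(1-\mu)^6(2+3\beta)\Big).
\]
The functions $\widetilde N^r$ and $\widetilde N^l$ are odd, have order at least five, and depend linearly on $(A_1,A_{-1})$. At $\mu=0$ they are $\pm\frac12(N_1+N_{-1})$ modulo $\mathcal U_1$. The first three terms in the last line of \eqref{eq:N} belong to $\mathcal U_1$, so
\begin{equation}\label{eq:Ntilde}
\widetilde N^r=-\Big(\frac8{525}+O(\mu)\Big)\theta^5+O(\theta^7),\qquad\widetilde N^l=\Big(\frac8{525}+O(\mu)\Big)\theta^5+O(\theta^7).
\end{equation}
For small $\beta$, the function $\Theta$ is strictly increasing in $\mu$ and vanishes at a point $\mu_0(\beta)=O(\beta)$. We now choose the parameters in five steps, each change being so small that the zeros already found persist.

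\emph{Step 1.} Take $\e=0$, a small $\beta<0$, and $\mu=\mu_0(\beta)$. Then $\Psi^r$ has a zero, at $\omega=-4\beta/(2+3\beta)$. Both functions have order six. The leading coefficient is negative for $\Psi^r$ and positive for $\Psi^l$.

\emph{Step 2.} Take a small $\e<0$. By \eqref{eq:Ntilde} and Lemma~\ref{lem:add}, each function gains a zero. Both now have order five, and the leading coefficient is positive for $\Psi^r$ and negative for $\Psi^l$.

\emph{Step 3.} Decrease $\mu$ slightly, so that $\Theta<0$. The functions $\Psi^r/\theta^4$ and $\Psi^l/\theta^4$ are analytic in $(\theta,\mu)$, and for $\mu=\mu_0$ they vanish simply at $\theta=0$. Their values at $\theta=0$ become $\Theta/16$ and $-\Theta/16$, with signs opposite to those of their derivatives. So each function gains a zero. At this point $\Psi^r$ has three zeros and $\Psi^l$ has two. Both have order four, and their leading coefficients have opposite signs.

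\emph{Step 4.} Add to $u_1$, one after another, small multiples of the elements of $\mathcal U_1$ of orders $3$, $2$, $1$, $0$, and $-1$. Each one enters $\Psi^r$ and $\Psi^l$ with opposite signs. So its sign can be chosen to satisfy Lemma~\ref{lem:add} for both functions at once, and afterwards the two leading coefficients still have opposite signs. Now $\Psi^r$ has eight zeros and $\Psi^l$ has seven, and both have order $-1$.

\emph{Step 5.} Since $L(-1)<0<L(1)$, Lemma~\ref{lem:T} shows that $T^r$ and $T^l$ have order $-3$ and leading coefficients of opposite signs. A small $s\neq0$ of the appropriate sign therefore adds one zero to each function.

We have obtained nine zeros of $\Psi^r$ and eight of $\Psi^l$, with $\e s\neq0$. Proposition~\ref{prop:cycles} finishes the proof.
\end{proof}

\subsection{Fourteen limit cycles in one nest}

\begin{proof}[Proof of Theorem~\ref{thm:14}]
We work only on the right annulus, with $\mu=0$, so that $A_{\pm1}=\frac12$. For $c(H)=c_0+c_1H$, consider
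\[
P_c=x^2(x-1)\,c(H)\in\mathcal P_4 .
\]
By \eqref{eq:table}, $\int mP_c\,dt=0$ on this annulus when $\lambda=0$. So we can use $P_c+\eta P$ instead of $\eta P$ in Proposition~\ref{prop:free}. We still have $\Phi=\eta\Psi+O(\eta^2)$, and Proposition~\ref{prop:cycles} holds on this annulus. The linear part in $\lambda$ of $\int mP_c\,dt$ is added to $\Psi^r$, and $T^r$ keeps the form given in Lemma~\ref{lem:T}.

Let $\alpha=\arctan\big(y/(x+1)\big)$. Then $X_0\alpha=1-x$, so $P_c=x^2X_0\phi$ for $\phi=-\alpha\,c(H)$, and \eqref{eq:fran} applies. We obtain
\begin{equation}\label{eq:Psic}
\Psi^r=\delta\big(\tfrac12E_1+E_{1,c}\big)+\beta\big(\tfrac12E_2+E_{2,c}\big)+\e\big(N+N^c\big)+sT^r+u,
\end{equation}
where $N=\frac12(N_1+N_{-1})$, the function $u\in\mathcal U_0+\mathcal U_1$ is arbitrary, and $E_{1,c}$, $E_{2,c}$, $N^c$ are linear in $c$. The integrands that define $E_{1,c}$ and $E_{2,c}$ are analytic at the center and even in $y$. Their integrals are half of those along the whole circle, so they are even analytic functions of $\theta$.

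To compute $N^c$, put $I=\int\alpha\,dt$. Since $\int\alpha(x-1)\,dt=-[\alpha^2/2]=0$, we have $\int\alpha x\,dt=I$. On the arc, $\dot y=hx-2x^2$ and $\frac d{dt}(y/x)=2/x-h$. Integrating by parts and using \eqref{eq:table}, we get $\int\alpha x^2dt=\int\alpha x^{-1}dt=\frac12(hI+\theta-S)$. Hence
\[
\int\alpha y^2\,dt=\int\frac{\alpha y^2}x\,dt=\frac12\big((h-2)I+S-\theta\big).
\]
As $\alpha_x=-y/(x(h+2))$ on the arc, \eqref{eq:fran} gives
\[
N^c=\frac32\,(2c_0+2c_1+c_1h)\big((h-2)I+S-\theta\big)-3\,c(h)\,\frac{h\theta-2S}{h+2}.
\]
With $z=x+iy$, the variable $\zeta=(z-1)/(z+1)$ satisfies $\dot\zeta=-2i\zeta$. On the arc, $\zeta=\varrho\,e^{i(\pi-2t)}$ with $\varrho=\tanh(\theta/2)$, and $\alpha=-\arg(1-\zeta)$. It follows that
\[
I=\sum_{n\ \mathrm{odd}}\frac{\varrho^n}{n^2},\qquad\frac{dI}{d\theta}=\frac\theta{2\sinh\theta}.
\]
So $N^c$ is odd and analytic at $\theta=0$. For $c\neq0$ it does not extend meromorphically to $\C$, because $dI/d\theta$ has a non-zero residue at $\theta=i\pi$.

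Let $\mathcal V=\langle1/S,\,h/S,\,\theta,\,S,\,h\theta,\,hS\rangle$ be the odd part of $\mathcal U_0+\mathcal U_1$. The space $S\,\mathcal V$ is spanned by $1$, $\cosh\theta$, $\theta\sinh\theta$, $\cosh2\theta$, $\theta\sinh2\theta$, and $\cosh3\theta$. It is the space of even solutions of the linear equation of order twelve with characteristic polynomial $p^2(p^2-1)^2(p^2-4)^2(p^2-9)$. Therefore $\mathcal V$ has a basis with orders $-1,1,3,5,7,9$.

The elements of $\mathcal V$ are meromorphic in $\C$ with at most simple poles, while $N$ is meromorphic with a pole of order four at $\theta=i\pi$. Hence the functions $\nu N+N^c$, with $(\nu,c_0,c_1)\in\R^3$, form a space of dimension three modulo $\mathcal V$. Subtract from each of them the unique element of $\mathcal V$ that makes its order at least $11$. The resulting space has a basis with three different orders, so by Lemma~\ref{lem:add} it contains a function with two zeros. This property is open in $(\nu,c_0,c_1)$, and so we may assume that $\nu\neq0$. Dividing by $\nu$, we find a non-empty open set of $c$ for which some function in $N+N^c+\mathcal V$ has two zeros and order at least $11$.

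Now consider the five even functions
\[
1,\qquad h,\qquad h^2,\qquad\tfrac12E_1+E_{1,c},\qquad\tfrac12E_2+E_{2,c}.
\]
The determinant of their coefficients of $\theta^0,\theta^2,\dots,\theta^8$ is a polynomial in $c$. It does not vanish at $c=0$, by \eqref{eq:E}. Fix $c$ in the above open set with non-zero determinant. Then the parameters $\delta$, $\beta$, and $u$ in \eqref{eq:Psic} provide a function of each of the eleven orders $-1,0,\dots,9$.

Start with $\e=1$, $\delta=\beta=s=0$, and the element $u\in\mathcal V$ that gives two zeros. Apply Lemma~\ref{lem:add} with the functions of orders $9,8,\dots,-1$, and then with $T^r$, which has order $-3$. This gives $2+11+1=14$ zeros of $\Psi^r$ with $\e s\neq0$, and hence $14$ nested hyperbolic crossing limit cycles in $B$.
\end{proof}

\end{document}
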